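\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\begin{document}

\title{Condensation and superfluidity of Bose gases with finite-range
interaction beyond the Gaussian level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a uniform Bose gas with a finite-range interaction at two loops, one
order beyond the Gaussian approximation. A single free energy generates the
condensate and superfluid densities, and gives the first correction to Landau's
formula for a general pair potential in $D$ dimensions. The low-temperature
coefficients are evaluated in closed form, together with their dependence on the
effective range. Interactions between thermal phonons first affect the normal
density at order $T^8\ln T$ in $D=3$ and $T^6$ in $D=2$, and we express both
coefficients through the zero-temperature equation of state. We also obtain the
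universal two-loop correction to the two-dimensional superfluid density in the
classical-field regime.
\end{abstract}

\section{Introduction}

In Landau's theory of superfluidity, the normal fluid is an ideal gas of
elementary excitations \cite{landau}. Bogoliubov's treatment of weakly
interacting bosons gave this picture a microscopic basis \cite{bogoliubov}.
Tononi, Cappellaro and Salasnich \cite{tcs} extended it to finite-range
interactions. Working at the Gaussian (one-loop) level, they expressed the
superfluid density $n_s$ through the condensate density $n_0$ and the temperature
$T$, with the normal density $n_n$ given by Landau's formula.

The Gaussian level is not sufficient to isolate finite-range effects. In three
dimensions, with density $n$, scattering length $a_s$ and effective range $r_e$,
these effects change $n_n$ by a relative amount of order $na_s^2r_e$. The
neglected two-loop terms are of relative order $(na_s^3)^{1/2}$, which is larger
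in a dilute gas unless $|r_e|\gg a_s$.

Beyond-Gaussian results are numerous at $T=0$. They include the spectrum
\cite{beliaev,mohling}, the energy \cite{bn99,mora,tan} and its gradient
correction \cite{bn97}. The correction to the sound velocity has recently been
analyzed rigorously, within perturbation theory, for a general potential
\cite{derezinski}. Finite-range equations of state are given in
\cite{bhh,beane,thanh}, and a proof of the leading quantum depletion of hard
spheres has been announced \cite{openai}. At $T>0$, corrections to the internal
energy have been studied with collective variables \cite{vakarchuk}.

Less is known about $n_s$. Diagrammatic \cite{capogrosso} and self-consistent
\cite{vianello} calculations lead to Landau's formula with a Bogoliubov-type
spectrum. Effective-theory calculations \cite{kourkoulou,berger} give the leading
term, $n_n\propto T^{D+1}$. Quasiparticle interactions have been included
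phenomenologically for rotons \cite{bedell}, and the two-loop helicity modulus is
known for the classical three-dimensional $|\psi|^4$ model \cite{burnett}. In two
dimensions, the departure from the one-loop formula has been obtained
numerically, by Monte Carlo \cite{ps} and functional renormalization
\cite{rabahi} methods.

Here we calculate the superfluid density of the quantum gas at two loops, which
to our knowledge has not been done before, and we carry the relation between
$n_s$ and $n_0$ of Ref.~\cite{tcs} to the same order. Section~2 derives the
general formulas. Section~3 evaluates them at low and high temperature, first for
generic $D$ and then for $D=3$ and $D=2$. The longer algebraic steps are in the
Appendix.

\section{Two-fluid model at two loops}

We consider $N=nL^D$ bosons in a periodic box, interacting through an isotropic
potential with Fourier transform $\tilde V(k)$. We set $\hbar=m=k_B=1$ and write
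$\int_k=\int d^Dk/(2\pi)^D$. In the rest frame of the superfluid the condensate
occupies the mode $\vec k=0$, and the normal fluid moves with velocity $\vec w$.
We introduce the free-energy density
\begin{equation}
F=-\frac{T}{L^D}\ln{\rm Tr}\,
e^{-(\hat H-\vec w\cdot\hat{\vec P}+\delta\hat N_+)/T},
\end{equation}
where $\hat{\vec P}$ is the total momentum, $\hat N_+$ counts the particles
outside the condensate and $\delta\ge0$ is a source. The momentum density is
$n_n\vec w$ for small $w$, so that
\begin{equation}\label{defs}
n_n=n-n_s=-\frac{\partial^2F}{\partial w^2},\qquad
n_0=n-\frac{\partial F}{\partial\delta},
\end{equation}
with the derivatives taken at $w=0$ and $\delta\to0^+$.

Let $\varepsilon_k=k^2/2$, $e_k=\varepsilon_k+\delta$ and $v_k=n\tilde V(k)$. We
assume the stability condition $\varepsilon_k+2v_k>0$. The number-conserving
substitution $\hat a_0\to(N-\hat N_+)^{1/2}$ \cite{girardeau} turns the operator
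in the exponent into $Nv_0/2+\hat H_2+\hat H_3+\hat H_4+\dots$, with
\begin{align}
\hat H_2&=\sum_k\Big[(e_k-\vec w\cdot\vec k)\,\hat a_k^\dagger\hat a_k
+\frac{v_k}{2}:\!\hat X_k\hat X_{-k}\!:\Big],\\
\hat H_3&=\frac1{\sqrt N}\sum_kv_k:\!\hat X_k\hat\rho_{-k}\!:\,,\qquad
\hat H_4=\frac1{2N}\sum_kv_k:\!\hat\rho_k\hat\rho_{-k}
-\hat N_+\hat X_k\hat X_{-k}\!:\,.
\end{align}
Here $\hat X_k=\hat a_k+\hat a_{-k}^\dagger$,
$\hat\rho_k=\sum_q\hat a_q^\dagger\hat a_{q+k}$, and zero momenta are excluded.
At fixed $v_k$ and $T$ the loop expansion is an expansion in $1/n$,
\begin{equation}
F=\tfrac12nv_0+F_1+F_2+O(n^{-2}).
\end{equation}
We use dimensional regularization, in which scaleless integrals vanish. For a
smooth potential each order is convergent, and this is only a device for
rearranging terms.

The transformation
$\hat a_k\pm\hat a_{-k}^\dagger=S_k^{\pm1/2}(\hat b_k\pm\hat b_{-k}^\dagger)$,
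with
\begin{equation}
E_k=\sqrt{e_k(e_k+2v_k)},\qquad S_k=e_k/E_k,
\end{equation}
diagonalizes $\hat H_2$ and gives the Gaussian term
\begin{equation}\label{F1}
F_1=\int_k\Big[\tfrac12(E_k-e_k-v_k)
+T\ln\big(1-e^{-(E_k-\vec w\cdot\vec k)/T}\big)\Big].
\end{equation}
We denote the occupation numbers by
$N_k=[e^{(E_k-\vec w\cdot\vec k)/T}-1]^{-1}$ and define
\begin{equation}
A_k=\frac{N_k+N_{-k}+1}{2},\qquad B_k=\frac{N_k-N_{-k}}2,\qquad
n'=\frac12\int_kA_k\Big(S_k+\frac1{S_k}\Big).
\end{equation}
The last quantity is the Gaussian depletion $\partial F_1/\partial\delta$.

The term $F_2$ is of first order in $\hat H_4$ and of second order in $\hat H_3$.
Label the legs of the cubic vertex by momenta with
$\vec k_1+\vec k_2+\vec k_3=0$ and by signs, $s_i=+1$ for $\hat b_{k_i}$ and
$s_i=-1$ for $\hat b^\dagger_{-k_i}$. Put
\begin{equation}
y_i=\frac{s_i}{S_i},\qquad \Omega=\sum_is_iE_i=\sum_ie_iy_i,\qquad
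\nu_i=s_iA_i+B_i=\frac12\coth\frac{s_iE_i-\vec w\cdot\vec k_i}{2T}.
\end{equation}
The symmetrized vertex is $(S_1S_2S_3/N)^{1/2}\,\tilde G/4$, where
$\tilde G=2\sum_{\rm cyc}v_3(1-y_1y_2)$ is summed over cyclic permutations. There
are no tadpole diagrams, since the zero mode has been eliminated. Therefore
\begin{equation}\label{F2raw}
F_2=\frac{\langle\hat H_4\rangle}{L^D}
-\frac1{192n}\int_{k_1}\!\int_{k_2}\sum_{s_1s_2s_3}
\frac{\tilde G^2}{y_1y_2y_3}\frac W\Omega ,
\end{equation}
where $192=2\cdot3!\cdot4^2$. The factor
\begin{equation}\label{W}
W=\nu_1\nu_2+\nu_2\nu_3+\nu_3\nu_1+\frac14
=\frac{\sinh(\Omega/2T)}{4\prod_i\sinh[(s_iE_i-\vec w\cdot\vec k_i)/2T]}
\end{equation}
is, up to a sign, the difference between the Bose factors of a process and of its
reverse. Note that $W/\Omega$ is regular at $\Omega=0$.

The two terms of Eq.~(\ref{F2raw}) contain infrared singularities which cancel in
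the sum. To make the cancellation explicit we use $2v_i=e_i(y_i^2-1)$, which
gives the identity
\begin{equation}\label{identity}
\tilde G=G+\Omega R,\qquad
G=\sum_{\rm cyc}(\vec k_1\cdot\vec k_2-\delta)(1+y_1y_2),\qquad
R=y_1+y_2+y_3-y_1y_2y_3 .
\end{equation}
The terms containing $R$ have no energy denominator. Combining them with
$\langle\hat H_4\rangle$, as shown in the Appendix, we obtain
\begin{equation}\label{F2}
F_2=\frac1n\int_ke_kS_kA_k\int_qS_qA_q-\frac{\delta\,n'^2}{2n}
-\frac1{192n}\int_{k_1}\!\int_{k_2}\sum_{s_1s_2s_3}
\frac{G^2}{y_1y_2y_3}\frac W\Omega .
\end{equation}
At $\delta=0$ this is also the two-loop expression generated by the
density--phase Hamiltonian \cite{popov}. Indeed, for
$\psi=\sqrt{n(1+\sigma)}\,e^{i\theta}$ the cubic terms
$n\sigma[(\nabla\theta)^2/2-(\nabla\sigma)^2/8]$ have the vertex $G$, and the
quartic term $n\sigma^2(\nabla\sigma)^2/8$ gives the first term of
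Eq.~(\ref{F2}).

Since $F_2$ is quadratic in the occupation numbers, it has the form
\begin{equation}\label{qp}
F_2=F_2\big|_{T=0}+\int_k\Sigma_kN_k+\frac12\int_k\!\int_qf_{kq}N_kN_q ,
\end{equation}
with principal values understood in the separate terms. To find the coefficients
we write $G=-(G_0+G_1y_3)$, with
\begin{equation}\label{G01}
\begin{aligned}
G_0&=e_3(1-y_1y_2)+(e_1+e_2)(1+y_1y_2),\\
G_1&=e_3(y_1+y_2)+(e_1-e_2)(y_1-y_2).
\end{aligned}
\end{equation}
By symmetry we may replace $W-1/4$ by $3\nu_1\nu_2$ and then sum over $s_3$. At
$\delta=0$ the result is $\Sigma_k=\frac12\int_qf_{kq}$ and
\begin{equation}\label{f}
f_{kq}=\frac{S_kS_q}{n}\bigg[\varepsilon_k+\varepsilon_q-\frac18\sum_\pm
\frac{\varepsilon_pG_0^2+(\varepsilon_p+2v_p)G_1^2-2UG_0G_1}{E_p^2-U^2}\bigg],
\end{equation}
where $\vec p=\vec k\pm\vec q$, $U=E_k\pm E_q$ and
\begin{equation}
G_0=2(\varepsilon_k+\varepsilon_q)
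-\vec k\cdot\vec q\,\Big(\frac1{S_kS_q}\mp1\Big),\qquad
G_1=2U+\vec k\cdot\vec q\,\Big(\frac1{S_q}\pm\frac1{S_k}\Big).
\end{equation}
For $\tilde V=0$ each fraction in Eq.~(\ref{f}) equals $4\varepsilon_p$, and
$f_{kq}$ vanishes as it should.

Finally we take the derivatives (\ref{defs}). With primes on $N_k$ denoting
derivatives with respect to the energy,
\begin{align}
n_s&=n+\frac1D\int_kk^2N_k'
+\frac1D\int_kk^2N_k''\Big(\Sigma_k+\int_qf_{kq}N_q\Big)
+\frac1D\int_k\!\int_q\vec k\cdot\vec q\;f_{kq}N_k'N_q',\label{main}\\
n_0&=n-n'-\frac{\partial F_2}{\partial\delta}\bigg|_{\delta\to0^+}.\label{main0}
\end{align}
Equations (\ref{main}) and (\ref{main0}) are our main result. Their first two
terms give, to one-loop accuracy, the relation between $n_s$, $n_0$ and $T$ of
Ref.~\cite{tcs}. The remaining terms extend it by one order, with $n$ as a
parameter. In Eq.~(\ref{main}) they describe the quantum shift of the spectrum,
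its thermal shift, and the drag of the quasiparticles on one another. In $D=2$,
Eq.~(\ref{main0}) applies only at $T=0$, whereas Eq.~(\ref{main}) remains
infrared finite at $T>0$.

\section{Two-loop superfluid density with finite-range interaction}

To obtain explicit formulas we adopt the interaction used in Ref.~\cite{tcs},
\begin{equation}\label{model}
\tilde V(k)=g_0+g_2k^2,\qquad c_0^2=g_0n,\qquad \lambda=1+4g_2n>0 .
\end{equation}

Consider first $T\ll c_0^2$. We use the expansion by regions \cite{beneke}: each
loop momentum is taken either soft, of order $T/c_0$, or hard, of order $c_0$.
The integrand is expanded accordingly and integrated over all momenta in
dimensional regularization. Nearly collinear phonons do not form a further
region, because $W/\Omega$ is regular.

The region with two hard momenta does not depend on $T$. The region with one soft
momentum gives $\int_k\Sigma_kN_k$, with the integrand of $\Sigma_k$ expanded in
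$\varepsilon_k$ and $\delta$. It combines with $F_1$ into the free energy of an
ideal phonon gas with spectrum
\begin{equation}\label{Ebar}
\bar E_k^2=2c^2(\varepsilon_k+z\delta)+\lambda_*\varepsilon_k^2
+K\varepsilon_k\delta+\dots
\end{equation}
Here $c$ is the sound velocity and $z=1-n'/n$ is the condensate fraction, both at
$T=0$. The remaining coefficients and $c$ are given by
\begin{equation}\label{coeffs}
c^2=c_0^2+\frac{J_0}{2n},\qquad \lambda_*=\lambda+\frac{J_1}n,\qquad
K=1+\lambda+\frac{J_2}n,
\end{equation}
where $J_0$, $J_1$ and $J_2$ are calculated in the Appendix.

The region with two soft momenta is described by quantum hydrodynamics
\cite{khalatnikov}, with energy density
$n(1+\sigma)(\nabla\theta)^2/2+{\cal E}(n+n\sigma)$. We treat it for an arbitrary
equation of state ${\cal E}(n)$, with $c^2=n{\cal E}''$, and define
\begin{equation}
u=\frac nc\frac{dc}{dn},\qquad u_2=\frac{n^2}c\frac{d^2c}{dn^2}.
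\end{equation}
Strict two-loop order corresponds to $u=1/2$ and $u_2=-1/4$. The derivative
${\cal E}'''$ adds $4c^2(2u-1)$ to $G$, and ${\cal E}''''$ adds
$kq\,[u_2+(u-1)^2]/(2n)$ to $f_{kq}$.

Let $x$ be the cosine of the angle between $\vec k$ and $\vec q$. For phonons
$S_k=k/(2c)$, and
\[
G_0=-4c^2(x+2u-1),\qquad G_1=2U(1+x),\qquad E_p^2-U^2=\mp2c^2kq(1-x).
\]
The numerator in Eq.~(\ref{f}) becomes
$8c^2[(x+2u-1)^2(E_p^2-U^2)+4U^2(u+x)^2]$, and hence
\begin{equation}\label{phi}
f_{kq}=\frac{kq}{2n}\,\phi(x),\qquad
\phi(x)=\frac{4(u+x)^2}{1-x}-(x+2u-1)^2+u_2+(u-1)^2 .
\end{equation}
In this region $\Sigma_k\propto\int_qq$ is scaleless and vanishes. The angular
averages converge for $D>3$ and are continued from there. Using
$\langle(1-x)^{-1}\rangle=(D-2)/(D-3)$ and $\langle x^2\rangle=1/D$, we find
\begin{equation}\label{phiav}
\langle\phi\rangle=\frac{4(1+u)^2}{D-3}+u_2+u^2+2u-\frac1D,\qquad
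\langle x\phi\rangle=\frac{4(1+u)^2}{D-3}-\frac{4u+2}D .
\end{equation}
Each radial integral in Eq.~(\ref{qp}) gives
$Q\,(1-\vec w\cdot\hat k/c)^{-D-1}$, where $Q=\int_kk/(e^{ck/T}-1)$. Expanding to
second order in $w$, we obtain the contribution of phonon interactions to the
normal density,
\begin{equation}\label{nph}
n_n^{\rm int}=-\frac{(D+1)\,Q^2}{2Dnc^2}
\Big[(D+2)\langle\phi\rangle+(D+1)\langle x\phi\rangle\Big]\propto T^{2D+2}.
\end{equation}
A further soft loop costs a factor $T^{D+1}$, and a further pair of gradients a
factor $T^2$. With the exact $c$, $u$ and $u_2$, Eq.~(\ref{nph}) therefore holds
at any coupling, provided that quantum hydrodynamics with local gradient
corrections is the low-energy theory of the fluid.

Consider next $T\gg c_0^2$, where we restrict ourselves to $g_2=0$. To leading
order in $c_0^2/T$ the nonzero Matsubara modes only shift the chemical potential
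and carry the density $n_T=\zeta(D/2)(T/2\pi)^{D/2}$. What remains is a classical
field \cite{baym} of density $\bar n=n-n_T$. Define $k_0^2=4g_0\bar n$,
$\Delta_i=1/(k_i^2+k_0^2)$ and
\begin{equation}
I_0=\int_{k_1}\Delta_1,\qquad
I_1=k_0^2\int_{k_1}\!\int_{k_2}\frac{\Delta_3}{k_1^2k_2^2},\qquad
I_3=k_0^2\int_{k_1}\!\int_{k_2}\Delta_1\Delta_2\Delta_3 .
\end{equation}
The reduction given in the Appendix yields
\begin{equation}\label{cl}
n_s=\bar n-\frac{4T}DI_0
+\frac{2T^2}{D\bar n}\Big[(D+2)I_0^2+(D-2)(3I_3+I_1)-4I_1\Big].
\end{equation}
The first two integrals follow from the standard one-loop formulas,
\begin{equation}\label{masters}
I_0=\frac{\Gamma(1-D/2)}{(4\pi)^{D/2}}\,k_0^{D-2},\qquad
I_1=\frac{\Gamma(3-D)\,\Gamma(D/2)}{\Gamma(2-D/2)}\,I_0^2 .
\end{equation}

\subsection{$D=3$}

At relative momentum $p$, the on-shell s-wave projection of Eq.~(\ref{model}) is
$g_0+2g_2p^2$. Matching it to $4\pi a_s(1+a_sr_ep^2/2)$ gives
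\begin{equation}
g_0=4\pi a_s,\qquad g_2=\pi a_s^2r_e,\qquad \lambda=1+4\pi na_s^2r_e .
\end{equation}
Reference \cite{tcs} uses a value of $g_2$ twice as large. Formulas written in
terms of $\lambda$ are unaffected by this difference.

With $\eta=(na_s^3/\pi)^{1/2}=c_0^3/(8\pi^2n)$, Eqs.~(\ref{coeffs}) and
(\ref{J3d}) give
\begin{align}
c^2&=c_0^2\Big[1+\frac{16\eta}{15}\,\frac{24-8\lambda-\lambda^2}{\lambda^4}\Big],
\qquad z=1-\frac{8\eta}3\,\frac{2-\lambda}{\lambda^2},\label{c3}\\
\lambda_*&=\lambda-\frac{8\eta}{45}\,
\frac{120-70\lambda-27\lambda^2}{\lambda^3}.\label{lam3}
\end{align}
Equations (\ref{c3}) serve as checks. The first equals $n{\cal E}''$ for the known
energy ${\cal E}=g_0n^2/2+8c_0^5/(15\pi^2\lambda^2)$, and the second agrees with
the quantum depletion of Ref.~\cite{tcs}.

Near $D=3$, Eq.~(\ref{nph}) has a pole,
\begin{equation}
n_n^{\rm int}\simeq-\frac{24(1+u)^2Q^2}{(D-3)\,nc^2},\qquad
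Q\big|_{D=3}=\frac{\pi^2T^4}{30c^4}.
\end{equation}
The full normal density is finite. The pole must therefore cancel against the
only other term of order $T^8$, which is the $T^{D+5}$ term of the ideal phonon
gas. Since $(T^{2D+2}-T^{D+5})/(D-3)\to T^8\ln T$, a logarithm survives. Adding
the Landau integral for the spectrum (\ref{Ebar}), we arrive at
\begin{equation}\label{ns3}
n_s=n-\frac{2\pi^2T^4}{45c^5}\Big(1-\frac{5\pi^2\lambda_*T^2}{2c^4}\Big)
-\frac{2\pi^4(1+u)^2}{75}\,\frac{T^8}{nc^{10}}\ln\frac{c^2}T+O(T^8).
\end{equation}
For the weakly interacting gas the numerical coefficient of the logarithm is
$3\pi^4/50$.

This logarithm cannot be obtained by inserting the zero-temperature spectrum
$E_k+\Sigma_k$ in Landau's formula. To see this, evaluate the $f_{kq}$ terms of
Eq.~(\ref{main}) alone, directly in $D=3$. Dispersion cuts off the singularity of
$\phi$ at $1-x\sim T^2/c^4$, as in the $T^4\ln T$ shift of the sound velocity
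\cite{andreev,escobedo}. Thus $1/(D-3)$ is replaced by $\ln(c^2/T)$, and these
terms give minus the logarithm in Eq.~(\ref{ns3}). The $\Sigma_k$ term by itself
is consequently too large by a factor of two.

We turn to the condensate. The ideal phonon gas contributes
$\int_kN_k\,(2c^2z+K\varepsilon_k)/(2\bar E_k)$ to $\partial F/\partial\delta$.
Changing the integration variable to $\bar E_k$, this becomes
\[
\frac{zT^2}{12c}+\frac{\pi^2T^4}{240c^5}\,(2K-5z\lambda_*)+\dots
\]
In the region with two soft momenta, the second term of Eq.~(\ref{F2}) gives
$-(T^2/12c)^2/(2n)$, and the other terms start at order $T^6$. Hence, to two
loops and through order $T^4$,
\begin{equation}\label{n03}
\frac{n_0(T)}{n_0(0)}=1-\frac{T^2}{12nc}+\frac12\Big(\frac{T^2}{12nc}\Big)^2
+\frac{\pi^2\,C\,T^4}{240\,nc^5},
\end{equation}
where
\begin{equation}\label{C}
C=5\lambda_*-\frac{2K}z=3\lambda-2-\frac{4\eta}3\,
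\frac{96-88\lambda+12\lambda^2-9\lambda^3}{\lambda^4}.
\end{equation}
The Gaussian value $3\lambda-2$ also follows from the general thermal depletion
integral of Ref.~\cite{tcs}. The expansion printed there has $\lambda$ in its
place, and the two agree at zero range.

At zero range, $\lambda_*=1-184\eta/45$ and $C=1-44\eta/3$. The two-loop shift of
$\lambda_*$ exceeds the Gaussian finite-range shift whenever
$|r_e|/a_s\lesssim0.18\,(na_s^3)^{-1/2}$. For $na_s^3=10^{-4}$ this means
$|r_e|\lesssim18\,a_s$.

In the classical-field regime, $(D-3)I_{1,3}\to-I_0^2/2$ and
$I_1-I_3\to I_0^2\ln3$, as one sees by evaluating the integrals in position
space. Equation (\ref{cl}) becomes
\begin{equation}
n_s=\bar n+\frac{2T}{3\pi}\sqrt{g_0\bar n}-\frac{\ln3-1}{2\pi^2}\,g_0T^2 .
\end{equation}
This limit was treated, in other variables, in Ref.~\cite{burnett}. We quote it
because the cancellation of the poles tests Eq.~(\ref{cl}).

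\subsection{$D=2$}

In two dimensions Eq.~(\ref{nph}) is finite, and $Q=\zeta(3)T^3/(\pi c^3)$. The
low-temperature superfluid density is
\begin{equation}\label{ns2}
n_s=n-\frac{3\zeta(3)T^3}{2\pi c^4}+\frac{45\zeta(5)\lambda_*T^5}{2\pi c^8}
-\frac{3\zeta(3)^2}{4\pi^2}\big(33+54u+24u^2-4u_2\big)\frac{T^6}{nc^8}+O(T^7).
\end{equation}
The Gaussian theory produces only odd powers of $T$, so the $T^6$ term is a
signature of phonon interactions. At weak coupling the bracket equals $67$.

The parameters $c$, $u$ and $u_2$ follow from the known equation of state
\cite{mora,beane}. To obtain $\lambda_*$ we define the renormalized couplings
through the on-shell two-body $T$ matrix,
\begin{equation}
\frac1{{\cal T}(p)}=\frac1{g_0}+\frac1{4\pi}\ln\frac{c_0^2}{-p^2-i0}
-\frac{2g_2}{g_0^2}\,p^2,\qquad
\frac1{g_0}=\frac1{4\pi}\ln\frac{4e^{-2\gamma}}{c_0^2a_s^2},
\end{equation}
where $\gamma$ is Euler's constant. This is modified minimal subtraction at the
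scale $c_0$. With $\alpha=2-D$, the bare couplings are $g_0[1+g_0/(2\pi\alpha)]$
and $g_2[1+g_0/(\pi\alpha)]$. The second counterterm cancels the pole of $J_1$ in
Eq.~(\ref{J2d}), which is a further check. To first order in $g_2$ we are left
with
\begin{equation}
\lambda_*=1-\frac{5g_0}{24\pi}+4g_2n\Big(1+\frac{53g_0}{48\pi}\Big).
\end{equation}

We now take $\alpha\to0$ in the classical-field result (\ref{cl}). The integral
$I_3$ is finite, while Eq.~(\ref{masters}) gives
\[
\alpha I_0\to\frac1{2\pi},\qquad
I_1=I_0^2\Big[1+\frac{\pi^2\alpha^2}{12}+O(\alpha^3)\Big].
\]
The square bracket in Eq.~(\ref{cl}) is then $-2\alpha I_0^2-1/12+O(\alpha)$.
Since $I_0\propto\bar n^{-\alpha/2}$, re-expanding about $\bar n=n$ gives
\[
n_n=(n_T+2TI_0)\Big(1+\frac{2T\alpha I_0}{Dn}\Big)+\frac{2T\alpha I_0}D
+\frac{T^2}{6Dn}.
\]
The poles cancel in $n_T+2TI_0\to(T/2\pi)\ln[T/(2g_0n)]$, and we find
\begin{equation}\label{ns2high}
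n_s=n-\frac T{2\pi}\Big(\ln\frac T{2g_0n}+1\Big)
-\frac{T^2}{4\pi^2n}\Big(\ln\frac T{2g_0n}+\frac{\pi^2}3\Big).
\end{equation}
The logarithms are absorbed by the mean-field quasicondensate density $n_q$ of
Ref.~\cite{ps}, which is defined by the first of the equations
\begin{equation}\label{nq}
n=n_q+\frac T{2\pi}\ln\frac T{2g_0n_q},\qquad
n_s=n_q-\frac T{2\pi}-\frac{T^2}{12\,n_q}.
\end{equation}
The first two terms of $n_s$ are those of Prokof'ev and Svistunov \cite{ps}, and
the third is the two-loop correction.

Equation (\ref{nq}) can be compared with the Monte Carlo data published in
Ref.~\cite{ps}. That work tabulates functions $\theta(X)$ and $f(X)$ of a reduced
chemical potential $X$, with $X=0$ at the transition. They satisfy
$2\pi n_s/T=4f$ and $2\pi n/T=\ln(\xi_\mu/g_0)+\pi(\theta+X)$, where
$\xi_\mu=13.2(4)$. The quantity $d=2\pi n_q/T$ therefore solves
$d-\ln d=\pi(\theta+X)+\ln(\xi_\mu/\pi)$, and no parameter is adjusted.

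\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\hline
$X$ & Monte Carlo \cite{ps} & one loop, $d-1$ & two loops, $d-1-\pi^2/(3d)$\\
\hline
0.2444 & 7.29(2) & 7.83 & 7.45\\
0.4944 & 9.48(4) & 9.82 & 9.51\\
0.9944 & 13.39(2) & 13.57 & 13.35\\
1.9944 & 20.54(4) & 20.68 & 20.52\\
2.9944 & 27.48(4) & 27.50 & 27.38\\
3.9944 & 34.32(4) & 34.24 & 34.14\\
\hline
\end{tabular}
\caption{Values of $2\pi n_s/T$ in $D=2$. The last two columns inherit an
uncertainty of about $0.04$ from $\theta$ and $\xi_\mu$.}
\label{tab}
\end{table}

Table~\ref{tab} shows the comparison. For $0.49<X<2$ the one-loop values are too
high by $0.14$ to $0.34$, while the two-loop values agree with the data within
$0.05$. At $X=0.24$, inside the fluctuation region, the discrepancy drops from
about $0.5$ to $0.16$. At the two largest values of $X$ the one-loop result is
closer, and Eq.~(\ref{nq}) lies about two and three combined standard errors
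below the data. The data are extrapolated from a lattice model, and we have not
established the origin of this difference.

\section{Conclusions}

We have extended the relation between superfluid density, condensate density and
temperature to two loops, for a general pair potential. At low temperature the
result takes the closed forms (\ref{ns3}), (\ref{n03}) and (\ref{ns2}). They
include the finite-range dependence and the first terms caused by interactions
between thermal phonons. In the two-dimensional classical-field regime the
correction to $n_s$ is $-(mk_BT/\hbar^2)^2/(12n_q)$ in ordinary units.

These are asymptotic expansions in the usual sense of many-body perturbation
theory, and we have not bounded their remainders. They do not describe the
critical region or vortices. In $D=3$ we omit three-loop terms and three-body
forces, which enter at relative order $na_s^3$. The dependence of the two-loop
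coefficients on $\lambda$ is therefore significant when $|\lambda-1|\gg\eta$. If
higher gradients of the potential matter, Eq.~(\ref{main}) should be used with
the full $\tilde V(k)$.

We have not evaluated the two-loop term of $n_0(0)$ in closed form. It is given
by Eq.~(\ref{main0}) for a smooth potential, but it depends on short-distance
information beyond $a_s$ and $r_e$ \cite{tan}. It does not enter $n_s(n,T)$ or
the ratio (\ref{n03}). A natural next step is to integrate Eq.~(\ref{main})
numerically at $T\sim c_0^2$, between the two limits treated here.

\section*{Appendix}

\paragraph{Reduction of the free energy.}
The contractions are
$\langle\hat a_k^\dagger\hat a_k\rangle=A_k(S_k+S_k^{-1})/2+B_k-1/2$ and
$\langle\hat a_k\hat a_{-k}\rangle=A_k(S_k-S_k^{-1})/2$. The constants $-1/2$
cancel between the two terms of $\hat H_4$, up to scaleless integrals. With
$Z=S_1S_2A_1A_2$, Wick's theorem gives
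\begin{equation}\label{H4}
\frac{\langle\hat H_4\rangle}{L^D}=\frac1{4n}\int_{k_1}\!\int_{k_2}
\Big\{v_3\big[Z(1+y_1^2y_2^2)-2B_1B_2\big]-2v_1Z(1+y_2^2)\Big\}.
\end{equation}
By Eq.~(\ref{identity}), $(\tilde G^2-G^2)/\Omega=R(2G+\Omega R)$. We replace $W$
by $3\nu_1\nu_2+1/4$. The sum over $s_3$ then selects the part of
$R(2G+\Omega R)$ that is odd in $y_3$. By Eq.~(\ref{G01}) this part is $y_3P$,
where
\begin{align}
P={}&2v_3(1-y_1y_2)^2-e_3(1+y_1^2)(1+y_2^2)-4(v_1+v_2)y_1y_2\nonumber\\
&+2e_1(y_2^2-1)+2e_2(y_1^2-1).
\end{align}
After the sum over $s_1$ and $s_2$, the constant $1/4$ multiplies
$v_1+v_2+v_3$, whose double integral is scaleless. The term $(v_1+v_2)B_1B_2$
vanishes by parity, and for the same reason $e_3$ can be replaced by
$e_1+e_2-\delta$. The terms containing $R$ therefore contribute
\begin{align}
-\frac1{8n}\int_{k_1}\!\int_{k_2}\Big\{&2v_3\big[Z(1+y_1^2y_2^2)-2B_1B_2\big]
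-4v_1Z(1+y_2^2)\nonumber\\
&-8e_1Z+\delta\,Z(1+y_1^2)(1+y_2^2)\Big\}.
\end{align}
The first line cancels Eq.~(\ref{H4}). The second line gives the first two terms
of Eq.~(\ref{F2}).

\paragraph{Expansion of the spectrum.}
Write $\Sigma_k=S_kJ/(2n)$, so that $\bar E_k^2=E_k^2+e_kJ/n$. Differentiating
Eq.~(\ref{F2}) with respect to $N_k$ at $T=0$ forces $s_1=s_2$. With
$\vec k_1+\vec k_2=\vec k$, $U=E_1+E_2$ and all $y=1/S$, we find
\[
J=\int_q(e_k+e_q)S_q-\delta\,n'(1+y_k^2)-\frac18\int_{k_1}\frac{S_1S_2}U
\Big[G_0^2+\frac{y_k^2(UG_1-e_kG_0)^2}{U^2-E_k^2}\Big].
\]
Now $G_0=U(y_1+y_2)-h$, with $h=2(v_1+v_2)+e_k(y_1y_2-1)$. Integrating the terms
of $G_0^2/U$ that have no denominator leaves
\begin{align}
J={}&(e_k-\delta\,y_k^2)\,n'+\frac12\int_qS_q(v_{|\vec k-\vec q|}-v_q)\nonumber\\
&-\frac18\int_{k_1}\frac{S_1S_2}U\Big[h^2
+\frac{y_k^2\,[e_kh+U(e_1-e_2)(y_1-y_2)]^2}{U^2-E_k^2}\Big].\label{J}
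\end{align}
At $\delta=0$ and $k\to0$ this gives $J=-\int_qv_q^2\varepsilon_q^2/E_q^3$, in
agreement with the sound velocity found in Ref.~\cite{derezinski}.

For the interaction (\ref{model}) we set $c_0=1$ and
$\vec k_{1,2}=\vec k/2\pm\vec q$, and define
\[
y^2=\lambda+\frac2{\varepsilon_q},\qquad t=1-\frac\lambda{y^2},\qquad
b=1-\frac1{y^2}=\frac{\lambda-1+t}\lambda .
\]
The kinetic energies are $\varepsilon_{1,2}=\varepsilon_q+\varepsilon_k/4\pm\xi$,
with $\xi^2=\varepsilon_q\varepsilon_kx^2$. The splitting $\xi$ multiplies
$S_1S_2/U$ by $1-\xi^2t(8-5t)/(8\varepsilon_q^2)$. After an integration by parts,
the common shift $\varepsilon_k/4$ multiplies the integrand by
$1-(D-2)\varepsilon_k/(8\varepsilon_q)$. The term $e_k(y_1y_2-1)$ multiplies
$h^2$ by $1+e_k/\varepsilon_q$, and $\delta$ multiplies $S_1S_2/U$ by
$1+(3b/2-1)\delta/\varepsilon_q$. To first order, therefore,
\begin{align}
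&\int_{k_1}\frac{S_1S_2h^2}U=2\int_qyb^2\Big(\varepsilon_q+\chi\varepsilon_k
+\frac32b\,\delta\Big),\qquad \chi=\frac{10-D}8-\frac{t(8-5t)}{8D},\\
&e_kh+U(e_1-e_2)(y_1-y_2)=2\varepsilon_qy^2\,(e_kb-2\varepsilon_kx^2t).
\end{align}
We insert these in Eq.~(\ref{J}) and use
$e_ky_k^2=2+\lambda\varepsilon_k+\delta$. The coefficients of $\varepsilon_k$,
$\varepsilon_k^2$ and $\varepsilon_k\delta$ in $e_kJ$ are, respectively,
\begin{align}
J_0&=-\frac1{2\lambda}\int_qy\,b^2\,\frac{1-t}t,\nonumber\\
J_1&=\frac14\int_qy\Big[2-t-b^2\chi
-\frac t4\Big(b^2-\frac{4bt}D+\frac{12t^2}{D(D+2)}\Big)\Big],\\
J_2&=\frac14\int_qy\Big[3-\lambda-b-b^2\chi-\frac32b^3
-\frac{tb}2\Big(b-\frac{2t}D\Big)\Big].\nonumber
\end{align}
The coefficient of $\delta$ is $J_0-2n'$, which produces the factor $z$ in
Eq.~(\ref{Ebar}).

All these integrals are Euler Beta functions. With
$(a)_j=\Gamma(a+j)/\Gamma(a)$,
\begin{equation}
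\int_qy\,t^j=M\,\frac{(-D/2)_j}{(-1/2)_j},\qquad
M=\frac{\sqrt\lambda}{(\pi\lambda)^{D/2}}\,
\frac{\Gamma(\frac{D-1}2)\,\Gamma(-\frac D2)}{\Gamma(\frac D2)\,\Gamma(-\frac12)} .
\end{equation}
In $D=3$ we have $M=-4/(3\pi^2\lambda)$, and the ratios for $j=-1,\dots,4$ are
$\frac35,1,3,-3,-1,-\frac35$. Thus
\begin{equation}\label{J3d}
\begin{aligned}
n'&=\frac{2-\lambda}{3\pi^2\lambda^2},&
J_0&=\frac{4(24-8\lambda-\lambda^2)}{15\pi^2\lambda^4},\\
J_1&=-\frac{120-70\lambda-27\lambda^2}{45\pi^2\lambda^3},\quad&
J_2&=\frac1{3\pi^2\lambda}\Big(\lambda+\frac54+\frac{38}{3\lambda}
-\frac{42}{\lambda^2}+\frac{24}{\lambda^3}\Big).
\end{aligned}
\end{equation}
Dimensions are restored by a factor $c_0^D$ in $n'$, $J_1$ and $J_2$, and by
$c_0^{D+2}$ in $J_0$.

In $D=2-\alpha$ the ratios for $j=1,\dots,4$ are $2-\alpha$, $2\alpha$,
$4\alpha/3$ and $16\alpha/15$, up to $O(\alpha^2)$. To first order in $g_2$ this
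gives $J_1=-M[5\alpha/24+4g_2n(1-3\alpha/2)]$. In the subtraction scheme of
section~3.2, $M=c_0^2\lambda^{(\alpha-1)/2}(1/\alpha+1/2)/\pi$, so that
\begin{equation}\label{J2d}
\frac{J_1}n=-\frac{5g_0}{24\pi}\,(1-2g_2n)
-\frac{4g_0g_2n}\pi\Big(\frac1\alpha-1\Big).
\end{equation}

\paragraph{Classical-field limit.}
For $\psi=\sqrt{\bar n(1+\sigma)}\,e^{i\theta}$, with $\sigma$ of zero mean, the
Jacobian is constant. Up to a constant, the energy density is
\[
\frac{\bar n}2(1+\sigma)(\nabla\theta)^2
+\frac{\bar n(\nabla\sigma)^2}{8(1+\sigma)}+\frac{g_0\bar n^2}2\sigma^2 .
\]
We impose a phase twist \cite{fisher} and integrate over $\theta$, which appears
quadratically. Let $\Pi=\hat k\hat k$ be the longitudinal projector, equal to
zero at $\vec k=0$. Then
\begin{equation}\label{series}
\frac{n_s}{\bar n}=1-\frac1D\,{\rm tr}\,\big\langle\sigma\Pi\sigma
-\sigma\Pi\sigma\Pi\sigma+\sigma\Pi\sigma\Pi\sigma\Pi\sigma-\dots\big\rangle .
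\end{equation}
Set $k_0=1$, $\tau=T/\bar n$, $Y=k_1^2+k_2^2+k_3^2$ and
$x_{ij}=\hat k_i\cdot\hat k_j$. The propagators of $\sigma$ and $\theta$ are
$4\tau\Delta$ and $\tau/k^2$, and the tree-level three-point function of $\sigma$
is $8\tau^2Y\Delta_1\Delta_2\Delta_3$.

We reduce the integrals with $x_{12}^2=(k_3^2-k_1^2-k_2^2)^2/(4k_1^2k_2^2)$ and
$\Delta_i/k_i^2=1/k_i^2-\Delta_i$. In a term whose only denominators are
$\Delta_1\Delta_2$, one may substitute $k_{1,2}^2\to-1$, $k_3^2\to-2$ and
$k_3^4\to4+4/D$. This gives
\begin{equation}
\begin{aligned}
&\iint Y^2\Delta_1\Delta_2\Delta_3=9I_3-21I_0^2,&
&\iint x_{12}^2\Delta_3=\frac{I_1}4,\\
&\iint Yx_{12}^2\Delta_1\Delta_2\Delta_3=\frac{(7+4/D)I_0^2-3I_3-I_1}4,\quad&
&\iint x_{13}^2\Delta_1\Delta_2=\frac{I_1+2I_0^2}4 .
\end{aligned}
\end{equation}
The two-loop free energy is the sum of the quartic, $\sigma^3$ and
$\sigma\theta^2$ diagrams,
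\[
-\bar n\tau^2\Big[2I_0^2+\frac{9I_3-21I_0^2}{12}+\frac{I_1}4\Big]
=-\frac{\bar n\tau^2}4\,(I_0^2+3I_3+I_1),
\]
and it scales as $g_0^{D-1}$. Since
$\partial F/\partial g_0=\bar n^2(1+\langle\sigma^2\rangle)/2$, the first term of
Eq.~(\ref{series}) is
\begin{equation}
{\rm tr}\langle\sigma\Pi\sigma\rangle=\langle\sigma^2\rangle
=4\tau I_0-2(D-1)\tau^2(I_0^2+3I_3+I_1).
\end{equation}
The second term is
\begin{equation}
{\rm tr}\langle\sigma\Pi\sigma\Pi\sigma\rangle
=8\tau^2\iint Yx_{12}^2\Delta_1\Delta_2\Delta_3
=2\tau^2\big[(7+4/D)I_0^2-3I_3-I_1\big].
\end{equation}
The third term has two nonzero contractions. Using the coplanarity identity
$2x_{12}x_{23}x_{13}=x_{12}^2+x_{23}^2+x_{13}^2-1$, their sum is
\begin{equation}
16\tau^2\iint\Delta_1\Delta_2\,(x_{13}^2+x_{12}x_{23}x_{13})
=8\tau^2\big[I_1+(1+1/D)I_0^2\big].
\end{equation}
Substituting these three results in Eq.~(\ref{series}) gives Eq.~(\ref{cl}).

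\end{document}
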